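# A short proof of Elek's characterization of amenable algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek proved that an affine algebra without zero divisors is amenable if and only if it is not paradoxical, if and only if it has an invariant finitely additive dimension-measure. We give a short, self-contained proof. The marriage argument at the centre of the earlier proofs is replaced by differentiating one linear relation. The measure is given by a formula that makes sense for every linearly independent set.

## 1. The theorem

Let $K$ be any field and let $R\neq0$ be an associative $K$-algebra without zero divisors, not necessarily unital. We assume that $R$ has finite or countable dimension. This holds when $R$ is affine, that is, finitely generated.

We write $\langle L\rangle$ for the $K$-span of a set $L$. For subspaces $V$ and $X$, we write $VX$ for the span of their products. Sets are *mutually independent* if they are pairwise disjoint and their union is linearly independent. The following definitions are Elek's [3].

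* $R$ is **amenable** if there are finite-dimensional subspaces $0\ne W_1\subseteq W_2\subseteq\cdots$ with union $R$ such that
$$\frac{\dim(W_n+W_nr)}{\dim W_n}\longrightarrow1\qquad\text{for every } r\in R.$$

* A **paradoxical decomposition** of a basis $E$ is a partition $E=A_1\sqcup\dots\sqcup A_m$, together with nonzero $g_i,h_i\in R$, such that $A_1g_1,A_1h_1,\dots,A_mg_m,A_mh_m$ are mutually independent. The algebra $R$ is **paradoxical** if every basis has such a decomposition.

* An independent set is **regular** with respect to a basis $E$ if it is a finite disjoint union of sets $Ar$ with $A\subseteq E$ and $0\neq r\in R$. We also allow $r=1$ when $R$ has no unit, so that subsets of $E$ are regular.

* An **invariant dimension-measure** with respect to $E$ is a function $\mu$ from the regular sets to $[0,1]$ such that
$$\mu(E)=1,\qquad \mu(A\cup B)=\mu(A)+\mu(B),\qquad \mu(Ar)=\mu(A) \tag{M}$$
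whenever $A,B$ are mutually independent and $0\ne r\in R$.

**Theorem.** *The following are equivalent.*

1. *$R$ is amenable.*
2. *$R$ is not paradoxical.*
3. *$R$ has an invariant dimension-measure with respect to some basis.*
4. *For some basis $E$, there is a $[0,1]$-valued function satisfying* (M) *that is defined on all independent subsets of $R$.*

The equivalence of (1), (2) and (3) for affine $R$ is the main theorem of [3] (Theorem 2 there).

## 2. Earlier proofs and what is new

Elek's proof first shows that a non-amenable algebra has a doubling property. It then proves a linear Hall lemma by an induction with two cases and passages to quotient spaces. This lemma is upgraded to two representatives per basis vector and extended to infinite bases by compactness. The measure is built from two interlaced exhaustions and a lemma on boundary terms.

The other proof I know is due to Ara, Li, Lledó and Wu [1, §§3–4]. They work more generally, allowing zero divisors and arbitrary dimension. Linearizing an argument of Kerr and Li [6], they use Zorn's lemma to find a minimal system of sets satisfying a Hall condition, and then show by dimension inequalities that its members are singletons. They pass from almost invariant subspaces to an exhaustion by a separate argument. Their dimension-measures are defined on subspaces and are in general only required to be superadditive, so their third condition differs from Elek's.

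The proof below makes three simplifications.

* **No marriage argument.** Multiply each basis vector by two generic elements. If the products are independent, exchanging them one at a time gives a paradoxical decomposition. If they are dependent, differentiating *any* relation shows that its support fails to double. There is no Hall condition to maintain, no critical subfamily or minimal system, and no use of compactness or Zorn's lemma in this step.
* **One pigeonhole argument for the exhaustion.** A single chain of subspaces gives both almost invariance and containment of a prescribed subspace. Finite-dimensional and non-unital algebras need no separate treatment.
* **One formula for the measure.** An infimum over finite partitions turns the density used in [1] into an exactly additive measure. No second exhaustion or boundary lemma is needed, and we obtain the stronger statement (4).

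The lemma in §3 is a case of Rado's theorem on independent transversals [7, 8], and I claim no novelty for its statement. Indeterminates in transversal theory are classical; see Edmonds [2]. Geelen and Sun [5] prove Rado's theorem by principal extensions, the matroid analogue of adjoining a generic vector. Identity $(*)$ below is a form of a principle familiar from the work of Flanders [4]: each matrix in a linear space of matrices maps the kernel of the generic member into its image.

None of these results is assumed. We use only elementary linear algebra, formal derivatives and, as in both earlier proofs, an ultrafilter limit to define the measure.

## 3. A non-paradoxical algebra is amenable

**Lemma.** *Let $E$ be a basis of $R$ with no paradoxical decomposition. For every finite $S\subseteq R$ there is a finite $B\subseteq E$ with $\dim\langle BS\rangle<2|B|$.*

*Proof.* Put $I=E\times\{1,2\}$. Let $F$ be the field of rational functions over $K$ in indeterminates $t_{i,s}$, for $i\in I$ and $s\in S$. We work in $F\otimes_KR$, the $F$-vector space with basis $E$. A family of vectors of $R$ has the same rank over $F$ as over $K$. Define
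$$v_i=\sum_{s\in S}t_{i,s}\,es\qquad\text{for } i=(e,k)\in I.$$

Suppose that the family $(v_i)_{i\in I}$ is independent over $F$. Enumerate $I$ and treat its elements in turn. At the turn of $i=(e,k)$, the vector $v_i$ lies outside the span of the other current members. Hence so does $es$ for some $s\in S$. Replace $v_i$ by this $es$; the family stays independent. The final family is also independent, because each of its finite subfamilies is present at some stage.

We thus obtain maps $g,h\colon E\to S$ such that all the vectors $e\,g(e)$ and $e\,h(e)$, for $e\in E$, form an independent family. Partitioning $E$ by the value of $(g(e),h(e))\in S\times S$ gives a paradoxical decomposition, contrary to the hypothesis.

So there is a relation $\sum_{i\in J}c_iv_i=0$, with $J\subseteq I$ finite and nonempty and all $c_i\in F$ nonzero. For $j=(e,k)\in J$ and $s\in S$, apply the formal derivative $\partial/\partial t_{j,s}$ to each coordinate of this relation. In any characteristic, the product rule gives
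$$c_j\,es=-\sum_{i\in J}\frac{\partial c_i}{\partial t_{j,s}}\,v_i. \tag{$*$}$$

Let $B$ be the projection of $J$ to $E$. By $(*)$, the set $BS$ lies in the $F$-span of the dependent family $(v_i)_{i\in J}$. Therefore $\dim\langle BS\rangle<|J|\le2|B|$. ∎

**Proof of (2) ⇒ (1).** Let $X\neq0$ be a finite-dimensional subspace of $R$ and let $\varepsilon>0$. We first find a finite-dimensional subspace $W$ with
$$X\subseteq W,\qquad \dim(W+WX)\le(1+\varepsilon)\dim W. \tag{$**$}$$

Choose $m$ with $(1+\varepsilon)^m\ge5$ and put $Z=X+X^2+\dots+X^{m+1}$. By (2), some basis of $R$ satisfies the hypothesis of the Lemma. Taking $S$ to be a basis of $Z$, we get a finite-dimensional subspace $V=\langle B\rangle$ with $\dim VZ<2\dim V$. In particular $V\ne0$. Since $R$ has no zero divisors, it follows that $\dim Z\le\dim VZ$.

Set $U_0=V+X$ and $U_{j+1}=U_j+U_jX$. Then $U_m\subseteq V+VZ+Z$, so
$$\dim U_m<5\dim V\le(1+\varepsilon)^m\dim U_0.$$
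Hence $\dim U_{j+1}\le(1+\varepsilon)\dim U_j$ for some $j<m$, and $W=U_j$ satisfies $(**)$.

Now let $a_1,a_2,\dots$ be nonzero elements spanning $R$, with repetitions allowed. Start with $W_0=0$, and obtain $W_n$ from $(**)$ with $X=W_{n-1}+Ka_n$ and $\varepsilon=1/n$. The spaces $W_n$ increase and have union $R$. Each $r\in R$ lies in $W_{n-1}$ for all large $n$, and then
$$\dim W_n\le\dim(W_n+W_nr)\le(1+1/n)\dim W_n.$$
Thus $R$ is amenable. ∎

## 4. The measure

**Proof of (1) ⇒ (4).** Let $(W_n)$ be as in the definition of amenability. By successively extending bases, choose a basis $E$ of $R$ that contains a basis of every $W_n$. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. For any independent set $L\subseteq R$, put
$$d(L)=\lim_{\omega}\frac{\dim(\langle L\rangle\cap W_n)}{\dim W_n},\qquad \mu(L)=\inf_{L=L_1\sqcup\dots\sqcup L_k}\ \sum_{i=1}^kd(L_i).$$
The infimum is over all finite partitions of $L$. Clearly $0\le\mu(L)\le d(L)\le1$. We check the three conditions in (M).

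*Normalization.* For every partition $E=L_1\sqcup\dots\sqcup L_k$,
$$\sum_i\dim(\langle L_i\rangle\cap W_n)\ \ge\ \sum_i|L_i\cap W_n|\ =\ \dim W_n.$$
Hence $\sum_i d(L_i)\ge1$, and so $\mu(E)=1$.

*Additivity.* Let $A,B$ be mutually independent. Then $\langle A\cup B\rangle=\langle A\rangle\oplus\langle B\rangle$, so $d(A)+d(B)\le d(A\cup B)$. This shows that splitting a part of a partition never increases $\sum_i d(L_i)$. In computing $\mu(A\cup B)$, we may therefore restrict to partitions in which every part lies in $A$ or in $B$. The infimum over these is $\mu(A)+\mu(B)$.

*Invariance.* Let $r\ne0$, so that $x\mapsto xr$ is injective. Then $Lr$ is independent, and $W_n$ and $W_nr$ have the same codimension $\delta_n=o(\dim W_n)$ in $W_n+W_nr$. Consequently both spaces
$$\langle Lr\rangle\cap W_n\qquad\text{and}\qquad\langle Lr\rangle\cap W_nr=(\langle L\rangle\cap W_n)\,r$$
have codimension at most $\delta_n$ in $\langle Lr\rangle\cap(W_n+W_nr)$. Their dimensions differ by at most $\delta_n$, so $d(Lr)=d(L)$ for every independent $L$. Multiplication by $r$ is a bijection from the partitions of $L$ to those of $Lr$. Hence $\mu(Lr)=\mu(L)$. ∎

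**Proof of (4) ⇒ (3).** Restrict $\mu$ to the regular sets. ∎

**Proof of (3) ⇒ (2)** (as in [3]). Let $\mu$ be an invariant dimension-measure with respect to $E$. If $E$ had a paradoxical decomposition, the regular set $L=\bigcup_i(A_ig_i\cup A_ih_i)$ would satisfy
$$1\ge\mu(L)=\sum_i\bigl(\mu(A_ig_i)+\mu(A_ih_i)\bigr)=2\sum_i\mu(A_i)=2.$$
So $E$ has no paradoxical decomposition, and $R$ is not paradoxical. ∎

This closes the cycle (1) ⇒ (4) ⇒ (3) ⇒ (2) ⇒ (1) and proves the Theorem.
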